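\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Ovaloids with Constant Pick Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ovaloid in $\R^3$ with constant Pick invariant is an ellipsoid. We
show that this characterization fails in every higher dimension for
ovaloids of class $C^3$, the class on which the invariant is defined.
In fact, every convex body is a limit of such ovaloids with constant
positive Pick invariant. A second construction gives, for each finite
$k$, counterexamples of class $C^k$ in infinitely many dimensions.
\end{abstract}

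\maketitle

\section{Introduction}

Much of global affine differential geometry is concerned with
recognizing ellipsoids among ovaloids, that is, among closed convex
hypersurfaces of $\R^{n+1}$ with positive Gauss curvature. A smooth
ovaloid is an ellipsoid if its affine support function is constant,
\cite{Blaschke}, \cite{Deicke}, if its affine mean curvature is
constant, \cite{Blaschke}, \cite{LSZH}, or if it is a centro-affine
Tchebychev hypersurface, \cite{CHV}. For $n=2$, Schneider reached the
same conclusion when the Blaschke metric has constant curvature,
\cite{Schneider67}.

The scalar equiaffine invariant of lowest order is the Pick invariant
$J$, the normalized squared length of the Fubini-Pick cubic form. It
depends on three derivatives of the hypersurface and, by the affine
theorema egregium, it is the difference between the normalized scalar
curvature and the affine mean curvature. The theorem of Maschke, Pick
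and Berwald says that a smooth ovaloid with $J\equiv 0$ is an
ellipsoid. When $n=2$, the cubic form is a section of a plane bundle
with non-zero Euler number, so it vanishes somewhere. Hence the
classical fact that an ovaloid in $\R^3$ with constant Pick invariant
is an ellipsoid.

For $n\geq 3$ this argument is not available and, to our knowledge, it
has remained open whether constant Pick invariant characterizes
ellipsoids. Non-compact convex hypersurfaces with constant $J>0$ are
plentiful. They include the non-quadratic hypersurfaces with parallel
cubic form, classified by Hu, Li and Vrancken \cite{HLV}, the simplest
of which is $x_1\cdots x_{n+1}=1$. We know of no earlier closed
example.

We answer the question in the negative in every finite regularity
class. In class $C^3$, and for every $n\geq 3$, no rigidity is left: a
$C^2$-small perturbation of a smooth ovaloid raises its Pick invariant
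to any larger continuous function. For each finite $k$, we also find
origin-symmetric ovaloids of class $C^k$ with constant $J>0$, in an
arithmetic progression of dimensions which depends on $k$. We do not
decide whether there is an example of class $C^\infty$.

Both constructions start from the variation of $J$ under a deformation
of the support function. The first variation is a third order operator
whose symbol is the cubic form itself. Along waves in the null
directions of this form, the first variation is negligible and the
second one is positive. Waves in other directions transfer this gain
to the places which the first waves miss. The examples of higher
regularity are constant on the leaves of an isoparametric foliation,
where large multiplicities supply a small parameter.

Section 2 expresses $J$ through the support function. Section 3
solves the problem of prescribing $J$ in class $C^3$, and Section 4
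contains the examples of class $C^k$.

\section{The Pick Invariant via the Support Function}

Let $\sigma$ be the standard metric of $\Sn$ and $\nabla$ its
covariant derivative. For $k\geq 2$, ovaloids of class $C^k$
correspond, through their support functions, to the functions
$h\in C^k(\Sn)$ for which
\[
b=\nabla^2h+h\,\sigma
\]
is positive definite, \cite[Section 2.5]{Schneider}. We call such
functions \emph{admissible}, and we regard all invariants of the
ovaloid as functions of its outer unit normal. The tensor $b$ is the
second fundamental form, $\det b$ (taken with respect to $\sigma$) is
the reciprocal of the Gauss curvature, and
\[
T=T(h)=\nabla b
\]
is totally symmetric. We write $S^\circ$ for the trace-free part, with
respect to $b$, of a symmetric $3$-tensor $S$, so that
\begin{equation}\label{eq:tracefree}
|S^\circ|_b^2=|S|_b^2-\frac{3}{n+2}\,|\mathrm{tr}_b S|_b^2 .
\end{equation}

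Let us recall the relevant facts from \cite{LSZH}, \cite{NS}. With
$\rho=(\det b)^{1/(n+2)}$, the Blaschke metric is $G=\rho\, b$ and the
affine conormal is, up to sign, $\rho$ times the unit normal. The
conormal connection $\nabla^*$ is thus projectively equivalent to
$\nabla$. The Fubini-Pick form is, up to sign, $\frac12\nabla^*G$. It
is symmetric and trace-free, and it differs from $\frac12\rho\,T$ only
by products of $b$ with one-forms. Hence it equals
$\frac12\rho\,T^\circ$. By definition, $n(n-1)J$ is its squared length
in the metric $G$. Therefore
\begin{equation}\label{eq:J}
\cJ(h):=4n(n-1)\,J=(\det b)^{-\frac1{n+2}}\,|T^\circ|_b^2 .
\end{equation}
In particular, $J$ is a continuous function on any ovaloid of class
$C^3$, and it vanishes on ellipsoids.

It will be convenient to absorb the first factor of (\ref{eq:J}) in
the metric. Trace-free parts depend only on the conformal class, so
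\begin{equation}\label{eq:gamma}
\cJ(h)=|T^\circ|_\gamma^2,\qquad
\gamma=\gamma(h):=(\det b)^{\frac1{3(n+2)}}\,b .
\end{equation}
Note that $\gamma$ involves only two derivatives of $h$. Suppose that
$\phi_\ell$ are smooth functions, supported in a fixed compact subset
of a chart, which are bounded in $C^3$ and tend to zero in $C^2$ as
$\ell\to0$. If $\partial^3\phi_\ell$ is the tensor of third partial
derivatives in that chart, we then have, uniformly,
\begin{equation}\label{eq:perturb}
\begin{aligned}
T(h+\phi_\ell)&=T+\partial^3\phi_\ell+o(1),\\
\cJ(h+\phi_\ell)&=\cJ(h)
+2\langle T^\circ,\partial^3\phi_\ell\rangle_\gamma
+|(\partial^3\phi_\ell)^\circ|^2_\gamma+o(1).
\end{aligned}
\end{equation}

\section{Prescribed Pick Invariant: Existence in Class $C^3$}

\begin{theorem}\label{theorem:C3}
Let $n\geq3$, let $h_0$ be the support function of a smooth ovaloid in
$\R^{n+1}$, and let $f:\Sn\to\R$ be a continuous function which is
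everywhere strictly larger than the Pick invariant of this ovaloid.
Then every $C^2$-neighborhood of $h_0$ contains the support function
of an ovaloid of class $C^3$ whose Pick invariant is $f$.
\end{theorem}

\begin{remark}
The statement is false for $n=2$, since the cubic form of a $C^3$
ovaloid in $\R^3$ is continuous and must have a zero.
\end{remark}

\begin{remark}
We follow the iteration scheme of Nash and Kuiper, \cite{Nash},
\cite{Kuiper}, see also \cite{Gromov}. Their corrugations cannot be
used as they are, because our unknown is a single function and the
third derivative of a scalar wave has zeros. They are replaced here by
resonant triples of waves, together with a linear correction.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{theorem:C3}]
We begin by selecting the directions of the waves. For a covector
$\xi$, we write $\xi^3=\xi\otimes\xi\otimes\xi$.

\begin{lemma}\label{lemma:algebra}
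Let $n\geq3$. There exists $c=c(n)\in(0,1)$ such that, for each
non-zero trace-free symmetric $3$-tensor $A$ on a Euclidean space of
dimension $n$, the following hold.

{\rm (i)} There is a basis of covectors $\eta_1,\ldots,\eta_n$ with
$|\eta_k|<1$ and $\langle A,\eta_k^3\rangle>c\,|A|$.

{\rm (ii)} There are covectors $\xi_1,\xi_2$ and $\xi_3=\xi_1+\xi_2$
with $\sum_i|\xi_i|^3=1$ and $\langle A,\xi_i^3\rangle=0$, such that
\[
\Big|\sum_{i=1}^3\cos t_i\,(\xi_i^3)^\circ\Big|^2\geq c
\qquad\hbox{whenever }\ t_3=t_1+t_2 .
\]
\end{lemma}

\begin{proof}
Identify vectors with covectors and assume $|A|=1$. Consider the
harmonic cubic polynomial $P(\xi)=\langle A,\xi^3\rangle$, and let
$a=P(e)$ be its maximum on the unit sphere. As $P$ is odd, $a$ is a
norm of $A$, hence it is bounded below in terms of $n$. Any basis
close enough to $e/2$ then satisfies (i).

Since $e$ is a critical point, for $y\perp e$ we have
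\[
P(xe+y)=ax^3+x\,Q(y)+R(y),
\]
with $Q$ quadratic and $R$ cubic. Harmonicity gives
$\mathrm{tr}\,Q=-3a$. We claim that there is a $y$ with $Q(y)<0$ and
$R(y)=0$. If $Q$ is negative definite on some plane, take a non-trivial
zero of the odd function $R$ in that plane. Otherwise $Q$ has only one
negative eigenvalue, so $Q(y)\leq-3a$ for some unit vector $y$. Then,
for both signs,
\[
-a\leq P\Big(\frac12\,e\pm\frac{\sqrt3}2\,y\Big)
\leq-a\pm\frac{3\sqrt3}8\,R(y),
\]
which forces $R(y)=0$.

On the plane spanned by $e$ and $y$, we now have
$P(xe+ty)=x(ax^2+Q(y)t^2)$. This binary cubic has three simple real
zero lines. They persist, and vary continuously, when $A$ is slightly
perturbed. Choose non-zero $\xi_1,\xi_2,\xi_3$ on these lines, locally
continuously in $A$, with $\xi_3=\xi_1+\xi_2$ and $\sum|\xi_i|^3=1$.

The tensors $(\xi_i^3)^\circ$ are linearly independent. Indeed, a
relation among them means that $\sum c_i(\xi_i\cdot x)^3=|x|^2L(x)$
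for a linear form $L$. As $n\geq3$, the left side is invariant under
translation along some $v\neq0$. The coefficients of $t^3$ and $t^2$
in $|x+tv|^2L(x+tv)$ then show that $L=0$. The cubes of three pairwise
independent linear forms are independent, so all $c_i$ vanish.

Finally, $\cos t_1$, $\cos t_2$ and $\cos(t_1+t_2)$ have no common
zero. Thus (ii) holds with a positive constant in a neighborhood of
$A$, and the compactness of $\{|A|=1\}$ gives a uniform constant.
\end{proof}

The next lemma is one stage of the iteration.

\begin{lemma}\label{lemma:stage}
There exists $C=C(n)\geq1$ with the following property. Let $h$ be
smooth and admissible, and let $a$ be a smooth function on $\Sn$ with
$0<a\leq\sqrt{\cJ(h)}/C$. Then every $C^2$-neighborhood of $h$
contains a smooth admissible function $\hat h$ such that, pointwise,
\[
|T(\hat h)-T(h)|_{\gamma(h)}\leq Ca,\qquad
\frac{a^2}{C}\leq\cJ(\hat h)-\cJ(h)\leq Ca^2 .
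\]
\end{lemma}

\begin{proof}
We first work in one chart $(x_1,\ldots,x_n)$. Put $A=T(h)^\circ$, and
take all norms with respect to $\gamma(h)$. Let $\alpha\geq0$ be
smooth, with compact support in the chart, and suppose that on this
support
\begin{equation}\label{eq:local}
A\neq0,\qquad|dx_k|\leq1,\qquad
\langle A,dx_k^3\rangle\geq\frac c2\,|A|,\qquad
\alpha\leq\frac{c}{8n}\,|A| .
\end{equation}
We will construct smooth functions $\phi_\ell$, supported in the
support of $\alpha$ and tending to zero in $C^2$ as $\ell\to0$, such
that
\begin{equation}\label{eq:localgain}
\begin{gathered}
|T(h+\phi_\ell)-T(h)|\leq2\alpha+o(1),\\
\frac c4\,\alpha^2-o(1)\leq\cJ(h+\phi_\ell)-\cJ(h)
\leq(2n+4)\,\alpha^2+o(1).
\end{gathered}
\end{equation}

Fix a smooth $1$-periodic function $\omega$ of mean zero, with
$-c/(4n)\leq\omega\leq1$, which equals $1$ on a periodic open
neighborhood $Z$ of the integers. Let $\beta$ be a periodic function
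with $\beta'''=\omega$. Fix also a smooth $1$-periodic
$\psi_0:\R\to[0,1]$ which vanishes near the integers and equals $1$
outside $Z$, and put $\psi(x)=\prod_k\psi_0(x_k/\ell)$.

Consider the cubes of the grid $\ell\,\mathbb{Z}^n$ which meet the
support of $\alpha$. For each of them, apply Lemma
\ref{lemma:algebra}(ii) to $\gamma$ and $A$ at its center, and regard
the resulting $\xi_i$ as constant covectors on the cube. On this cube,
define
\[
\phi_\ell=\frac{\alpha^2}{|A|}\,\ell^3\sum_{k=1}^n
\beta\Big(\frac{x_k}{\ell}\Big)
-\alpha\,\psi\,\ell^6\sum_{i=1}^3\sin\frac{\xi_i(x)}{\ell^2}.
\]
Since $\psi$ vanishes near the faces of the cubes, these expressions
define a smooth function, which we extend by zero. The $\xi_i$ are
bounded independently of the cube and of $\ell$. Hence
$\|\phi_\ell\|_{C^2}=O(\ell)$ and $\partial^3\phi_\ell=S+W+O(\ell)$,
where
\[
S=\frac{\alpha^2}{|A|}\sum_{k=1}^n
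\omega\Big(\frac{x_k}{\ell}\Big)\,dx_k^3,\qquad
W=\alpha\,\psi\sum_{i=1}^3\cos\frac{\xi_i(x)}{\ell^2}\;\xi_i^3 .
\]
By (\ref{eq:local}), $|S|\leq c\alpha/8$. As $\gamma$ and $A$ vary by
$O(\ell)$ on a cube, we also have
\[
|W|\leq\alpha+o(1),\qquad\langle A,W\rangle=o(1),\qquad
|W^\circ|^2\geq c\,\alpha^2\psi^2-o(1).
\]
Thus (\ref{eq:perturb}) gives
\[
\cJ(h+\phi_\ell)-\cJ(h)=2\langle A,S\rangle+|S^\circ+W^\circ|^2+o(1),
\]
and the two upper bounds in (\ref{eq:localgain}) follow.

For the lower bound, there are two cases. If $x_k/\ell\in Z$ for some
$k$, then
\[
2\langle A,S\rangle\geq2\alpha^2\Big(\frac c2-(n-1)\frac c{4n}\Big)
\geq\frac c2\,\alpha^2,
\]
which suffices. Otherwise $\psi=1$, and we add the inequalities
\[
2\langle A,S\rangle\geq-\frac c2\,\alpha^2,\qquad
|S^\circ+W^\circ|^2\geq|W^\circ|^2-2|S||W|
\geq\frac{3c}4\,\alpha^2-o(1).
\]
This proves (\ref{eq:localgain}).

We now pass to the whole sphere. By Lemma \ref{lemma:algebra}(i), each
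point lies in a chart on which $|dx_k|<1$ and
$\langle A,dx_k^3\rangle>c|A|$. Choose finitely many smooth functions
$\chi_\nu\geq0$, each compactly supported in one of these charts, such
that $\sum\chi_\nu^2=1$ and at most $n+1$ of them are non-zero at any
point. Apply the local construction successively with
$\alpha=\chi_\nu a$, each time to the function $\tilde h$ produced by
the preceding steps, and with $\ell$ as small as needed.

We must check (\ref{eq:local}) for $\tilde h$. The metric
$\gamma(\tilde h)$ is as close to $\gamma(h)$ as we wish. Moreover,
$\sum\chi_\nu\leq\sqrt{n+1}$ and $a$ has a positive minimum, so
(\ref{eq:localgain}) allows us to keep
\[
|T(\tilde h)-T(h)|\leq3\sqrt{n+1}\,a,\qquad
|\tilde A-A|\leq4\sqrt{n+1}\,a,
\]
where $\tilde A$ is the trace-free part of $T(\tilde h)$ with respect
to $\gamma(\tilde h)$. If $C$ is large in terms of $n$, then
$a\leq|A|/C$ implies $|\tilde A-A|\leq c|A|/4$, and all the conditions
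(\ref{eq:local}) hold for $\tilde h$. Summing (\ref{eq:localgain})
over $\nu$, and using $\min a>0$ once more to absorb the errors, we
obtain the lemma.
\end{proof}

We can now complete the proof of the theorem. Put $F=4n(n-1)f$. Among
the $3$-jets of admissible functions, those with $T^\circ=0$ form a
submanifold of codimension $\binom{n+2}{3}-n$, which exceeds $n$
because $n\geq3$. By Thom's jet transversality theorem, \cite{GG}, the
jet of a generic smooth function avoids this submanifold. After a
perturbation of $h_0$ which is arbitrarily small in $C^3$, we may thus
assume that $0<\cJ(h_0)<F$.

Fix $\kappa>0$ with $\kappa\leq1/(2C)$ and
$\kappa\,(F-\cJ(h_0))\leq\cJ(h_0)/C^2$. Suppose that $h_j$ is smooth
and admissible, with $\cJ(h_0)\leq\cJ(h_j)<F$. Let $d_j=F-\cJ(h_j)$
and choose a smooth $a_j>0$ with
$\kappa d_j/2\leq a_j^2\leq\kappa d_j$. Lemma \ref{lemma:stage}
applies to $h_j$ and $a_j$, and it produces $h_{j+1}$ with
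\[
\frac{d_j}2\leq d_{j+1}\leq\Big(1-\frac{\kappa}{2C}\Big)d_j,\qquad
|T(h_{j+1})-T(h_j)|_{\gamma(h_j)}\leq C\sqrt{\kappa d_j}.
\]
We take the increments $\|h_{j+1}-h_j\|_{C^2}$ to have a small sum.
Then all $h_j$ stay in a closed $C^2$-ball of admissible functions,
contained in the prescribed neighborhood, on which the metrics
$\gamma$ are uniformly equivalent to $\sigma$. Since $d_j$ tends to
zero at a geometric rate, the tensors $T(h_j)$ converge uniformly.
Hence $h_j$ converges in $C^3$ to an admissible function $h$, and
$\cJ(h)=F$.
\end{proof}

\begin{corollary}
Let $n\geq3$. Every convex body in $\R^{n+1}$ is a Hausdorff limit of
bodies bounded by ovaloids of class $C^3$ with constant positive Pick
invariant. For each $\varepsilon>0$, it is also a limit of bodies
bounded by smooth ovaloids with $0<\max J<(1+\varepsilon)\min J$.
\end{corollary}

\begin{proof}
Approximate the body by one bounded by a smooth ovaloid,
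\cite{Schneider}, and take for $f$ a large constant. For the second
statement, stop the iteration after finitely many stages.
\end{proof}

\section{Constant Pick Invariant and Higher Regularity}

\begin{theorem}\label{theorem:Ck}
For every integer $k\geq3$, there exists a positive integer $d$ with
the following property. Whenever $n+1$ is a multiple of $d$, there is
an origin-symmetric ovaloid of class $C^k$ in $\R^{n+1}$ whose Pick
invariant is a positive constant.
\end{theorem}

\begin{remark}
The support functions below are constant on the leaves of an
isoparametric foliation. Norms of this type, and their Hessian
metrics, were studied by Xu \cite{Xu}. Isoparametric polynomials were
used earlier in affine differential geometry by Fox \cite{Fox}.
\end{remark}

We recall what we need on isoparametric foliations of $\Sn$ with four
principal curvatures, \cite{Munzner}, \cite{CR}. Such a foliation
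consists of the level sets of a function $\theta:\Sn\to[0,\pi/4]$ for
which $\cos4\theta$ is the restriction of a homogeneous quartic
polynomial. On the open dense set where $0<\theta<\pi/4$, we have
$|\nabla\theta|=1$, and the eigenvalues of $\nabla^2\theta$ on the
tangent spaces of the level hypersurfaces are
\begin{equation}\label{eq:lambda}
\cot\Big(\theta+\frac{j\pi}4\Big),\qquad j=0,1,2,3,
\end{equation}
with multiplicities $m_1,m_2,m_1,m_2$. Thus $n-1=2(m_1+m_2)$. Ferus,
Karcher and M\"unzner \cite{FKM} showed that, for each $m_1\geq1$,
there is an integer $\delta(m_1)$ such that these foliations exist on
$\mathbb{S}^{2l-1}$, with $m_2=l-m_1-1$, for all multiples $l>m_1+1$
of $\delta(m_1)$.

Let $e_1,\ldots,e_{n-1}$ be an orthonormal eigenbasis tangent to a
level hypersurface, with eigenvalues $\lambda_1,\ldots,\lambda_{n-1}$.
The numbers $\alpha_{ijl}=\nabla^3\theta(e_i,e_j,e_l)$ are the
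components of the covariant derivative of its second fundamental form.
They are symmetric in the indices, and they vanish unless
$\lambda_i,\lambda_j,\lambda_l$ are distinct. They also satisfy the
classical Weyl identity, see \cite{Siffert},
\begin{equation}\label{eq:Weyl}
1+\lambda_i\lambda_j=2\sum_{l:\ \lambda_l\neq\lambda_i,\lambda_j}
\frac{\alpha_{ijl}^2}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)},
\qquad\lambda_i\neq\lambda_j .
\end{equation}
Most of these foliations are not homogeneous. Nevertheless, the Pick
invariant of a function of $\theta$ is again a function of $\theta$.

\begin{proposition}\label{prop:ODE}
Let $h=h(\theta)$ be of class $C^3$ on $(0,\pi/4)$, and suppose that
$r_0=h+h''$ and $r_i=h+h'\lambda_i$, $1\leq i\leq n-1$, are positive.
Put $c_i=r_i'/r_i$ for $0\leq i\leq n-1$, and let $\bar c$ be the mean
of $c_1,\ldots,c_{n-1}$. Then
\begin{equation}\label{eq:ODE}
\begin{aligned}
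(r_0\cdots r_{n-1})^{\frac1{n+2}}\,\cJ(h)
&=\frac3{r_0}\sum_{i=1}^{n-1}(c_i-\bar c)^2
+\frac{n-1}{n+2}\,\frac{(c_0-3\bar c)^2}{r_0}\\
&\quad+\frac{3h'^2}{2h}\sum_{\lambda_i\neq\lambda_j}
\frac{\lambda_i\lambda_j(1+\lambda_i\lambda_j)}{r_ir_j},
\end{aligned}
\end{equation}
where the last sum is over ordered pairs $(i,j)$.
\end{proposition}

\begin{proof}
Note that $h>0$, since the $\lambda_i$ take both signs. Let
$e_0=\nabla\theta$. The tensor
$b=h''d\theta^2+h'\nabla^2\theta+h\sigma$ is diagonal in the basis
$e_0,\ldots,e_{n-1}$, with entries $r_0,\ldots,r_{n-1}$. The
eigenspaces of $\nabla^2\theta$ are parallel along the normal
geodesics. Hence, for $i,j,l\geq1$,
\[
T_{000}=r_0',\qquad T_{00i}=0,\qquad T_{0ij}=r_i'\,\delta_{ij},\qquad
T_{ijl}=h'\alpha_{ijl}.
\]
As $\alpha_{iil}=0$, formula (\ref{eq:tracefree}) gives
\[
|T^\circ|_b^2=\frac1{r_0}\Big[c_0^2+3\sum_{i\geq1}c_i^2
-\frac{3\,(c_0+(n-1)\bar c)^2}{n+2}\Big]
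+h'^2\sum_{i,j,l}\frac{\alpha_{ijl}^2}{r_ir_jr_l}.
\]
The bracket accounts for the first line of (\ref{eq:ODE}).

Multiply (\ref{eq:Weyl}) by $\lambda_i\lambda_j/(r_ir_j)$ and sum, to
get
\[
\sum_{\lambda_i\neq\lambda_j}
\frac{\lambda_i\lambda_j(1+\lambda_i\lambda_j)}{r_ir_j}
=2\sum\frac{\alpha_{ijl}^2}{r_ir_jr_l}\cdot
\frac{\lambda_i\lambda_j\,r_l}
{(\lambda_l-\lambda_i)(\lambda_l-\lambda_j)},
\]
the sum on the right being over triples with distinct eigenvalues. By
Lagrange interpolation, the sum of the last factor over the cyclic
permutations of $(i,j,l)$ is the value at $\lambda=0$ of
$h+h'\lambda$. So the right side equals
$\frac{2h}3\sum\alpha_{ijl}^2/(r_ir_jr_l)$, and (\ref{eq:ODE})
follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:Ck}]
Consider one of the foliations above with $m_2\geq m_1$, and set
\[
p=\frac1{m_1},\qquad q=\frac1{m_2},\qquad\tau=\frac qp\in(0,1],\qquad
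\kappa=\frac{m_1-m_2}{m_1+m_2}.
\]
We will show that the required ovaloid exists as soon as $m_1$ is
large in terms of $k$ alone. The theorem then follows, for one such
$m_1$, with $d=2(2m_1+1)\,\delta(m_1)$.

Let $\theta$ range over $\R$, and write
\[
s=\sin4\theta,\qquad y=\cos4\theta,\qquad y_\pm=\frac{1\pm y}2,\qquad
D=\frac s4\,\frac{d}{d\theta}.
\]
Call a function of $\theta$ \emph{invariant} if it is unchanged by the
reflections $\theta\mapsto-\theta$ and $\theta\mapsto\pi/2-\theta$. It
is then periodic, and even about every zero of $s$. Let $E$ be the
Banach algebra of invariant functions of class $C^{2k}$. The operator
$Ig=\int_0^\theta s\,g\,d\theta$ is bounded on $E$. We look for $h$ in
the form
\begin{equation}\label{eq:ansatz}
h=1+\varepsilon U,\qquad U=IV,\qquad V=1+p\,Iz,
\end{equation}
where $\varepsilon>0$ is small and both $z$ and $w:=p\,Dz$ belong to
$E$. Thus $h'=\varepsilon sV$, $V'=psz$ and $V''=4w+4pyz$.

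\smallskip

We first remove the poles from (\ref{eq:ODE}). By (\ref{eq:lambda}),
the functions $\mu_i=s\lambda_i$ are
\[
y+1\pm2\cos2\theta\quad(m_1\hbox{ times each}),\qquad
y-1\pm2\sin2\theta\quad(m_2\hbox{ times each}),
\]
and we have
\begin{equation}\label{eq:radii}
\begin{aligned}
r_0&=1+\varepsilon\,(U+4yV+ps^2z),&
r_0'&=\varepsilon s\,(4w+12pyz-15V),\\
r_i&=1+\varepsilon\,(U+\mu_iV),&
r_i'&=\varepsilon\,\big((s+\mu_i')V+ps\mu_iz\big).
\end{aligned}
\end{equation}
If $\lambda_i\neq\lambda_j$, then $s\lambda_i\lambda_j$ is smooth,
because the two cotangents have simple poles at different zeros of
$s$. Therefore
\[
h'^2\lambda_i\lambda_j(1+\lambda_i\lambda_j)
=\varepsilon^2V^2\big(\mu_i\mu_j+(s\lambda_i\lambda_j)^2\big)
\]
has no poles either. It follows that
\begin{equation}\label{eq:Phi}
\cJ(h)=96\,m_1m_2\,\varepsilon^2\,\Phi(\varepsilon,\theta,U,V,z,w),
\end{equation}
where $\Phi$ is a smooth function of six independent variables,
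defined for all $\theta$ when $(U,V,z,w)$ lies in a bounded set and
$|\varepsilon|$ is small.

Each of the two reflections changes the sign of $s$ and permutes the
$\mu_i$. So $\Phi$ is invariant in $\theta$ when the other variables
are fixed. By (\ref{eq:radii}), it does not depend on $z$ or $w$ at
the zeros of $s$. Consequently, with subscripts denoting partial
derivatives, the quotients $\Phi_\theta/s$, $\Phi_z/s^2$ and
$\Phi_w/s^2$ are smooth and invariant. Differentiating (\ref{eq:Phi})
along (\ref{eq:ansatz}) and dividing by $ps$, we see that $\cJ(h)$ is
constant provided that
\begin{equation}\label{eq:derivative}
\frac{\Phi_\theta}{ps}+\frac{V\Phi_U}{p}+z\,\Phi_V
+\frac{4\Phi_z}{p^2s^2}\,w+\frac{4\Phi_w}{ps^2}\,Dw=0 .
\end{equation}

\smallskip

Next we compute this equation at $\varepsilon=0$. From
(\ref{eq:radii}), the limits of $c_i/\varepsilon$, $i\geq1$, are
\[
\begin{aligned}
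&-3sV+p(y+1)sz\mp4\sin2\theta\,(V-py_+z)&&(m_1\hbox{ times each}),\\
&-3sV+p(y-1)sz\pm4\cos2\theta\,(V+py_-z)&&(m_2\hbox{ times each}),
\end{aligned}
\]
and their mean is $-3sV+p(y+\kappa)sz$. In the last sum of
(\ref{eq:ODE}), two distinct eigenvalues from the same group have
product $-1$ and do not contribute. The other pairs give
\[
\sum_{\lambda_i\neq\lambda_j}\lambda_i\lambda_j(1+\lambda_i\lambda_j)
=2m_1m_2\Big(-4+\frac{4(1+y_+)(1+y_-)}{y_+y_-}\Big)
=\frac{64\,m_1m_2}{s^2}.
\]
Altogether,
\begin{equation}\label{eq:Phi0}
\begin{aligned}
\Phi|_{\varepsilon=0}
&=V^2+p\,y_+(V+py_-z)^2+q\,y_-(V-py_+z)^2+\frac{p^2s^2z^2}{2(n-1)}\\
&\quad+\frac{n-1}{n+2}\cdot\frac{pq\,s^2}{96}\,
\big(4w+p(9y-3\kappa)z-6V\big)^2 .
\end{aligned}
\end{equation}

Write $V=1+pv$. In the next formulas, $O(p)$ stands for $p$ times a
polynomial in $(y,v,z,w)$ whose degree and coefficients are bounded
independently of $m_1$ and $m_2$. Using $s^2=4y_+y_-$, $y'=-4s$,
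$q\leq p$ and $1/(n-1)\leq p$, we read off from (\ref{eq:Phi0}) that,
at $\varepsilon=0$,
\[
\frac{\Phi_\theta}{ps}=-2(1-\tau)+O(p),\qquad\Phi_U=0,\qquad
\Phi_V=2+O(p),
\]
\[
\frac{4\Phi_z}{p^2s^2}=2(1-\tau)+O(p),\qquad
\frac{4\Phi_w}{ps^2}=-2q\,\Big(1-\frac23w+O(p)\Big).
\]
Put $x=z-(1-\tau)$. Where the coefficient of $Dw$ does not vanish,
equation (\ref{eq:derivative}) and the definition of $w$ take the form
\begin{equation}\label{eq:system}
p\,Dx=w,\qquad q\,Dw=x+(1-\tau)w+N_\varepsilon(x,w).
\end{equation}
Here $N_\varepsilon(x,w)$ is obtained by substituting
$(\varepsilon,\theta,U,V,z,w)$ in a smooth function which is invariant
in $\theta$, with $U$ and $V$ given by (\ref{eq:ansatz}), and
\begin{equation}\label{eq:N0}
N_0(x,w)=\frac{x+(1-\tau)w+O(p)}{1-\frac23w+O(p)}-x-(1-\tau)w .
\end{equation}
From now on, $x$ and $w$ are independent unknowns in $E$.

\smallskip

We solve (\ref{eq:system}) by a contraction argument of the kind used
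for normally hyperbolic invariant manifolds, compare \cite{Fenichel}.
The following lemma is the reason why $m_1$ has to grow with $k$.

\begin{lemma}\label{lemma:resolvent}
There exist $t_0,M>0$, depending only on $k$, such that for
$|t|\leq t_0$ there is a linear operator $R_t:E\to E$ of norm at most
$M$ with $(1+tD)R_tg=g$ for all $g\in E$.
\end{lemma}

\begin{proof}
The flow $\varphi_r$ of the smooth periodic vector field $D$ commutes
with the two reflections. The operators $g\mapsto g\circ\varphi_r$ on
$E$ have norm at most some $M_0>1$ for $|r|\leq1$, hence at most
$M_0^{1+|r|}$ for all $r$. If $|t|\log M_0\leq1/2$, then
\[
R_tg=\int_0^\infty e^{-r}\,g\circ\varphi_{-tr}\,dr
\]
has norm at most $2M_0\|g\|$. Moreover,
\[
(1+tD)R_tg=-\int_0^\infty\frac{d}{dr}
\big(e^{-r}g\circ\varphi_{-tr}\big)\,dr=g.\qedhere
\]
\end{proof}

For $p\leq t_0$, consider the map
\[
\Lambda_\varepsilon(x,w)=\big(R_pg,\ g-R_pg\big),\qquad
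g=-R_{-q}\,N_\varepsilon(x,w).
\]
At a fixed point, $(1+pD)x=g=x+w$ and $(1-qD)(x+w)=-N_\varepsilon$.
These two identities are equivalent to (\ref{eq:system}).

Let $B$ be the closed ball of radius $\varrho$ about the origin in
$E\times E$. As $E$ is a Banach algebra and $v=Iz$, formula
(\ref{eq:N0}) shows that, for $\varrho$ and $p$ small, $N_0$ is
defined on $B$, is bounded there by $C_k(\varrho^2+p)$, and has
Lipschitz constant at most $C_k(\varrho+p)$. The constant $C_k$
depends only on $k$. We may therefore choose first $\varrho$ and then
$p$, depending only on $k$, so that $\Lambda_0$ maps $B$ into
$\frac12B$ with Lipschitz constant at most $\frac12$, and so that
$V\geq\frac12$ on $B$. This holds for every $m_2\geq m_1$.

Now fix $m_1$ and $m_2$. The smoothness of the coefficients of
(\ref{eq:derivative}) implies that, for small $\varepsilon$, the map
$N_\varepsilon$ is defined on $B$, and that both the supremum and the
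Lipschitz constant of $N_\varepsilon-N_0$ on $B$ tend to zero with
$\varepsilon$. Hence, for small $\varepsilon>0$, the map
$\Lambda_\varepsilon$ is a contraction of $B$. Its fixed point gives,
through (\ref{eq:ansatz}), a function $h\in E$ for which the right
side of (\ref{eq:Phi}) is constant. Decreasing $\varepsilon$ if
needed, we have $r_i\geq\frac12$ for $0\leq i\leq n-1$, and the
constant is positive because
$\Phi|_{\varepsilon=0}\geq V^2\geq\frac14$.

\smallskip

It remains to view $h$ as a function on the sphere. By a theorem of
Whitney \cite{Whitney}, an even function of $t$ of class $C^{2k}$ is a
function of $t^2$ of class $C^k$. Applied at $\theta=0$ and at
$\theta=\pi/4$, this shows that $h$ is a $C^k$ function of
$\cos4\theta$, which is the restriction of a homogeneous quartic
polynomial. So $h$ is an even function of class $C^k$ on $\Sn$. On the
dense set where $0<\theta<\pi/4$, we have $b\geq\sigma/2$ and $\cJ(h)$
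is a positive constant. Since $k\geq3$, both properties extend to all
of $\Sn$ by continuity. Thus $h$ is the support function of the
required ovaloid.
\end{proof}

\begin{remark}
These ovaloids are smooth away from the two focal sets $\theta=0$ and
$\theta=\pi/4$, since there $(U,V,z,w)$ solves a regular system of
ordinary differential equations. At the focal sets, the argument gives
only finitely many derivatives in any fixed dimension.
\end{remark}

\end{document}
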